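# On Universality and Training in Convex Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary hypothesis testing with a composite alternative and training data is considered, with no relation assumed between dimension and blocklength. For the normal location problem, Bell and Kochman found how the minimax performance depends on the test length $n$, the training length $n_X$ and the dimension $k$. We show that the same tradeoff holds for every convex model of dimension $k$, such as the mixtures of $k+1$ arbitrary distributions. It holds non-asymptotically, up to absolute constants in the exponent, and without any regularity condition. At squared Hellinger distance $\delta$ from the null, both error probabilities can have exponent of order $\min\{n\delta,\ n(n+n_X)\delta^2/k\}$, and a single test serves all hardness levels. This order is optimal near every interior null of every convex model. We also treat the case where both hypotheses are known only through training sequences, of arbitrary lengths. For a fixed missed-detection probability we give an explicit test, and show that up to constants no convex model is harder than the finite alphabet of the same dimension.

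## I. INTRODUCTION

When two distributions $P$ and $Q$ are known, the likelihood-ratio test (LRT) separates them using about $1/H^2(P,Q)$ measurements, where $H$ is the Hellinger distance. When $Q$ is only known to belong to a model, more measurements are needed, and a training sequence drawn from $Q$ may recover part of the loss.

Bell and Kochman [1] quantified both effects for the $k$-dimensional normal location problem (NLP). Suppose that there are $n$ test measurements and $n_X=\rho n$ training measurements, and that the means are $d/\sqrt n$ apart. When $k$ or $\rho$ is large, the minimax false-alarm and missed-detection probabilities satisfy

$$\bar\Phi^{-1}(p_{\rm FA})+\bar\Phi^{-1}(p_{\rm MD})\approx\frac{d^2(1+2\rho)}{\sqrt{2k(1+2\rho)+4(1+\rho)^2d^2}},\tag{1}$$

where $\bar\Phi$ is the normal tail function. For nearby means $d^2\approx4n\delta$ with $\delta=H^2(P,Q)$. The square of the right side of (1) is then within constant factors of

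$$\mathcal E^2(\delta)=\min\left\{n\delta,\ \frac{n(n+n_X)\delta^2}{k}\right\}.\tag{2}$$

Formula (2) makes sense for any model, and it is natural to ask where it holds. Consider, for example, the outputs of an arbitrary known channel with $k+1$ input letters, when the input distribution is unknown. Two difficulties appear:

- The reduction of a smooth model to the NLP is not uniform in $k$, as pointed out in [1, Section VI-C]. It gives no guarantee at a given dimension and blocklength.
- The quadratic statistics used in high dimension are usually analyzed under bounds on likelihood ratios or on basis functions. A general channel satisfies no such bounds. An alternative may have tall, narrow peaks, which dominate the statistic although they are rarely observed.

In this work we show that convexity of the model is enough to overcome both.

### A. Main Result

Following [1], we seek one test that is good at all hardness levels simultaneously, and whose significance level is guaranteed for every training sequence. We measure hardness by Hellinger distance, and allow an absolute constant factor in the exponent.

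Theorem 1 states that for every convex model of dimension $k$, every null $P$ and every level $\alpha\le1/2$, there is such a test with

$$p_{\rm MD}\le e^{-c\mathcal E^2}\qquad\text{against every alternative with }\mathcal E^2\ge C\log(1/\alpha).$$

The constants $c$ and $C$ are absolute. A matching lower bound holds near every interior null of every convex model. For a finite alphabet with uniform null, it holds for all distances below an absolute constant.

### B. Approach

We first add to $P$ a measure of mass at most $\delta$, chosen so that the projection kernel of the model is bounded. We then let an adversary perturb the law of the training data within a divergence budget. A guarantee in expectation against every such adversary is the same as an exponential tail bound.

If the Bayes predictor of the next measurement stays close to $P$, then at some time two further measurements are nearly independent. The bounded kernel shows that this happens only if a small perturbation cancels the projection of $Q-P$ on the model. Peaks could make such cancellation possible. However, the alternatives for which it occurs have small metric entropy, so they can be learned directly.

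### C. Further Results

Theorem 2 treats the case where $P$ is also unknown and has its own training sequence. It covers all triples of lengths and all false-alarm levels, under both total variation and Hellinger separation. In particular, two unknown members of any convex model at total variation $\varepsilon$ can be told apart with $O(k^{2/3}\varepsilon^{-4/3}+k^{1/2}\varepsilon^{-2})$ measurements. As a tool, we show that the $\chi^2$ risk bound of Laplace's rule of succession holds in every convex model, with the same constant.

### D. Related Work

Classification with training sequences goes back to Ziv [2] and Gutman [3], for a fixed alphabet. Growing alphabets are studied in [4], [5]. For the model of all distributions on an alphabet, the sample complexity is known for identity testing [6], [7], for two-sample testing [8], and under Hellinger separation at constant error [9].

The closest results are those of Gerber and Polyanskiy [10] and of Gerber, Han and Polyanskiy [11]. They find the test-training tradeoff in total variation for alphabets, smooth densities and Gaussian ellipsoids, with equal training lengths. Kumar, Pote and Scarlett [12] treat unequal lengths on an alphabet, up to logarithmic factors. Theorem 2 attains their region without these factors, and for all convex models. Further Gaussian classes are studied in [13]. Each of these analyses uses the coordinates of the class at hand.

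For mixtures of arbitrary known distributions, optimal *estimation* rates were found only recently, by Compton et al. [14]. Testing through estimation takes order $k/\delta$ measurements. We are not aware of an earlier bound of order $\sqrt k/\delta$ in this generality, even without training and at constant error.

Several ingredients come from elsewhere. The change of density is a variant of that of Lewis [15], and the entropy estimates are in the spirit of [16]. Conditioning on a rare event and applying the chain rule follows Marton [17]. The choice of a time at which correlations are small is as in [18]. The split into a learning stage and a testing stage appears in [11], and sample-based flattening in [19].

### E. Paper Organization

Section II contains the definitions, and Section III the change of density. Section IV presents the main result. Section V treats training for both hypotheses. Section VI derives the blocklength-dimension tradeoffs and lists what remains open. The longer proofs are in the appendices.

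## II. DEFINITIONS AND PRELIMINARIES

### A. Basic Notation

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if also $y\lesssim x$. For finite measures with densities $p,q$, let

$$H^2(p,q)=\int(\sqrt p-\sqrt q)^2,\qquad D(p\|q)=\int\Big(p\log\frac pq-p+q\Big).$$

We will often use

$$H^2(p,q)\le D(p\|q),\qquad H^2(p,q)\le\int\frac{(p-q)^2}{p+q}\le2H^2(p,q).\tag{3}$$

Total variation is denoted by $\rm TV$.

### B. Convex Models and Discriminant Rules

*Definition 1:* A convex model of dimension $k\ge1$ is a convex set $\mathcal P$ of probability measures on a measurable space $\mathcal Y$, whose affine hull has dimension $k$.

Taking the closure, we assume that $\mathcal P$ is compact. Fix a point $\mu$ in its relative interior. Every element of the linear span of $\mathcal P$ has a bounded density with respect to $\mu$.

Let $P\in\mathcal P$ be known and $Q\in\mathcal P$ unknown. We observe a training sequence $\mathbf X\sim Q^{n_X}$ and an independent test sequence $\mathbf Y$, and decide between

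$$\mathcal H_0:\mathbf Y\sim P^n,\qquad\mathcal H_1:\mathbf Y\sim Q^n.\tag{4}$$

As in [1], a rule has *guaranteed significance level* $\alpha$ if its false-alarm probability given $\mathbf X=\mathbf x$ is at most $\alpha$ for every $\mathbf x$. The minimax sets are

$$\mathcal P(\delta)=\{Q\in\mathcal P:H^2(P,Q)\ge\delta\}.$$

### C. Standard Tools

We use three classical facts.

*Donsker-Varadhan inequality.* For probability measures $R,R'$ and a bounded function $F$, we have $E_RF\le D(R\|R')+\log E_{R'}e^F$.

*Sudakov's inequality* [20, Theorem 3.18]. Let $T$ be a bounded subset of a Euclidean space, and $G$ a standard Gaussian vector. Then $T$ is covered by $M$ balls of radius $r$ centered in $T$, with $\log M\lesssim w(T)^2/r^2$. Here $w(T)=E\sup_{t\in T}\langle G,t\rangle$ is the Gaussian width.

*Minimax theorem* [21]. Let $F(x,y)$ be concave and upper semicontinuous in $x$ on a compact convex set, and convex in $y$ on a convex set. Then $\max_x\inf_yF=\inf_y\max_xF$.

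## III. A CHANGE OF DENSITY

Let $\nu$ be a finite measure whose density with respect to $\mu$ is bounded away from zero. The densities $dQ/d\nu$, $Q\in\mathcal P$, span a subspace $V\subset L^2(\nu)$ of dimension $k+1$. Let $K(x,y)$ be the kernel of the orthogonal projection on $V$, and write $Kf=\int K(\cdot,y)f(y)\,d\nu(y)$. Then

$$\int K(x,y)^2d\nu(y)=K(x,x),\qquad\int K(x,x)\,d\nu(x)=k+1.\tag{5}$$

The next lemma takes the place of all regularity conditions.

*Lemma 1:* For every $P\in\mathcal P$ and $\tau>0$ there is such a measure $\nu\ge P$, with $\nu(\mathcal Y)\le1+\tau$ and

$$|K(x,y)|\le L:=(k+1)/\tau.$$

*Proof:* Let $w_0=dP/d\mu$. Let $\varphi(y)\in\mathbb R^{k+1}$ hold the $\mu$-densities of a basis of the span of $\mathcal P$, the first being the constant $1$. For a positive definite matrix $M$, define

$$w_M=\max\Big\{w_0,\sqrt{\varphi^tM\varphi/L}\Big\},\qquad\Psi(y,s)=\int_0^s\frac{dt}{\max\{w_0(y),\sqrt{t/L}\}}.$$

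We maximize $\log\det M-\int\Psi(y,\varphi^tM\varphi)\,d\mu$. Since $\Psi(y,s)\ge2\sqrt{Ls}-Lw_0(y)$, the objective tends to $-\infty$ when $M$ becomes unbounded or singular. A maximizer therefore exists. It is unique, as the objective is strictly concave in $M^{1/2}$.

At the maximizer, $M^{-1}=\int\varphi\varphi^t/w_M\,d\mu$. For $d\nu=w_Md\mu$, this is the Gram matrix of the basis $\varphi/w_M$ of $V$. Hence

$$K(y,y)=\varphi^tM\varphi/w_M^2\le L,$$

with equality wherever $w_M>w_0$. By (5), $\nu\{w_M>w_0\}\le\tau$, which bounds the mass of $\nu-P$. The off-diagonal bound follows by Cauchy-Schwarz. ∎

Once $\nu$ is chosen, small letters denote densities with respect to $\nu$. Unmarked integrals, inner products and norms are those of $L^2(\nu)$.

## IV. UNIVERSAL MINIMAX PERFORMANCE OF CONVEX MODELS

### A. Main Result

*Theorem 1:* There are absolute constants $c,C>0$ such that the following holds for every convex model $\mathcal P$ of dimension $k$ and every $P\in\mathcal P$, with $\mathcal E$ as in (2).

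(i) For all $n\ge1$, $n_X\ge0$ and $\alpha\in(0,1/2]$, there is one rule for (4), with guaranteed significance level $\alpha$, such that

$$\sup_{Q\in\mathcal P(\delta)}p_{\rm MD}\le e^{-c\mathcal E^2(\delta)}$$

simultaneously for all $\delta$ with $\mathcal E^2(\delta)\ge C\log(1/\alpha)$.

(ii) Suppose that $P$ is in the relative interior of $\mathcal P$. Then there is $\delta_0>0$ with the following property, for all $\delta\le\delta_0$, all $n,n_X$ and every rule. If one of the two worst-case error probabilities over $\mathcal P(\delta)$ is at most $1/2$, then the other is at least $\frac14e^{-C\mathcal E^2(\delta)}$. If $\mathcal P$ consists of all distributions on $k+1$ letters and $P$ is uniform, one may take $\delta_0=1/30$.

The theorem follows from two lemmas, which are proved in Appendix A. For a function $g:\mathcal Y\to[1/2,2]$, define its *advantage* against $Q$ by

$$u(g;Q)=2-\int g\,dP-\int g^{-1}dQ.$$

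Truncating $\sqrt{dQ/dP}$ to $[1/2,2]$ shows that

$$\sup_gu(g;Q)\ge H^2(P,Q)/4.\tag{6}$$

A *learner* is a measurable map from $N$ measurements to such a function $\hat g$.

*Lemma 2 (Achievability):* There is an absolute constant $C_0$ with the following property. Let $0<\delta\le1$, and set

$$h=C_0\max\Big\{1,\frac k{N\delta}\Big\},\qquad A=\frac\delta h.\tag{7}$$

If $NA\ge1$, there is a learner such that $Q^N\{u(\hat g;Q)<A\}\le e^{-NA}$ for every $Q\in\mathcal P$ with $\delta\le H^2(P,Q)\le2\delta$.

*Lemma 3 (Lower bound):* Under the conditions of Theorem 1(ii), there is a prior on $\mathcal P(\delta)$ for which the laws $M_0,M_1$ of $(\mathbf X,\mathbf Y)$ under the two hypotheses satisfy

$$D(M_0\|M_1)+D(M_1\|M_0)\lesssim\mathcal E^2(\delta).$$

*Proof of Theorem 1:* Suppose that an event has probability at least $1/2$ under $M_i$. By data processing, its probability under $M_{1-i}$ is at least $\frac14e^{-2D(M_i\|M_{1-i})}$. Thus (ii) follows from Lemma 3.

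For (i), we may assume that $n\ge2$, since $H^2\le2$ and $C$ is large. Set aside $n'=\lfloor n/2\rfloor$ test measurements, and pool the others with $\mathbf X$. The pool has $N=n_X+n-n'$ measurements.

Let $A_j$ be the value of $A$ in (7) for $\delta_j=2^{-j}$, $j\ge0$, and let $E_j=n'A_j$. Then $E_j\asymp\mathcal E^2(\delta_j)$ and $E_j\ge2E_{j+1}$. For each $j$ with $E_j\ge2\log(2/\alpha)$, apply Lemma 2 to the pool to obtain $\hat g_j$. On the measurements set aside, compute

$$\Lambda_j=\prod_{i=1}^{n'}\frac{\hat g_j(Y_i)}{\int\hat g_j\,dP}.$$

The rule rejects if $\Lambda_j\ge e^{E_j/2}$ for one of these $j$.

Under $\mathcal H_0$, each $\Lambda_j$ has mean one given the pool. The conditional false-alarm probability is therefore at most $\sum_je^{-E_j/2}\le\sum_{i\ge0}(\alpha/2)^{2^i}\le\alpha$.

Under $\mathcal H_1$, take $j$ with $\delta_j\le H^2(P,Q)\le2\delta_j$. This index is used by the rule if $C$ is large. On the event $u(\hat g_j;Q)\ge A_j$,

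$$E[\Lambda_j^{-1}\mid\hat g_j]=\Big(\int\hat g_j\,dP\int\hat g_j^{-1}dQ\Big)^{n'}\le(1-A_j/2)^{2n'}\le e^{-E_j}.$$

By Markov's inequality, $p_{\rm MD}\le e^{-NA_j}+e^{-E_j/2}\le e^{-E_j/4}$. ∎

### B. Examples

*Example 1:* The mixtures of $k+1$ known distributions form a convex model of dimension at most $k$. This is the channel problem of the introduction. The components may have different supports and arbitrary tails, and the null may lie on the boundary.

*Example 2:* A convex model need not be a polytope. One example is the set of all densities that are polynomials of a given degree, relative to any base measure. Another is the set of outcome distributions of a fixed measurement on a $d$-level quantum system, for which $k\le d^2-1$.

*Example 3:* Fix $d$, and let $P,Q$ be mixtures of $\mathcal N_d(\theta,I)$ with arbitrary mixing distributions on $\|\theta\|\le1$. In each component of $Q$, replace $e^{\theta^ty}$ by its Taylor polynomial of even degree $r$, which is positive, and normalize. The error in total variation is at most $(C/\sqrt r)^r$. Together with $P$, the resulting distributions lie in a convex model of dimension at most $\binom{r+d}d$.

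Let $T=n+n_X$. A degree $r\asymp\log T/\log\log T$ makes the error less than $T^{-3}$. For fixed error probabilities and large $T$, it therefore suffices that $H^2(P,Q)$ exceed a constant multiple of

$$\frac1n+\frac1{\sqrt{nT}}\Big(\frac{\log T}{\log\log T}\Big)^{d/2}.$$

## V. TRAINING FOR BOTH HYPOTHESES

Now let both $P$ and $Q$ in (4) be unknown members of $\mathcal P$. We are given training sequences of length $n_0$ from $P$ and $n_1$ from $Q$. As in [3], the false-alarm constraint is imposed for all pairs $(P,Q)$. Define

$$a=\min\{n,n_0\},\qquad b=\min\{n+n_1,n_0\},\qquad S=n+n_0+n_1,$$

$$\lambda=\min\{1,k/S\},\qquad\kappa=k(1+k/S).$$

The counterparts of $\mathcal E$ and $\delta$ are

$$\mathcal F^2(\Delta)=\min\Big\{a\Delta,\ \frac{ab\Delta^2}\kappa\Big\},\qquad\Delta(P,Q)=\max\Big\{{\rm TV}^2(P,Q),\ \frac{H^4(P,Q)}{H^2(P,Q)+\lambda}\Big\}.\tag{8}$$

As $n_0\to\infty$, they reduce to (2) and to $H^2(P,Q)$.

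*Theorem 2:*

(i) For every $\beta\in(0,1)$ there is $C_\beta$ such that the following holds for every convex model of dimension $k$, all lengths and all $\alpha\in(0,1/2]$. The rule below has $p_{\rm FA}\le\alpha$ for all pairs, and $p_{\rm MD}\le\beta$ for all pairs with $\mathcal F^2(\Delta(P,Q))\ge C_\beta\log(1/\alpha)$.

(ii) There are absolute constants $c,C>0$ with the following property. Let $\mathcal P$ consist of all distributions on $k+1\ge C$ letters, and let $0<\varepsilon\le c$. If a rule has $p_{\rm FA}\le\alpha$ for all pairs, and $p_{\rm MD}\le1/4$ whenever ${\rm TV}\ge\varepsilon$, then

$$\log(1/\alpha)\le C(1+\mathcal F^2(\Delta))$$

with $\Delta=\varepsilon^2$. If the condition ${\rm TV}\ge\varepsilon$ is replaced by $H\ge\varepsilon$, the same holds with $\Delta=\varepsilon^4/(\varepsilon^2+\lambda)$.

The proof is in Appendix B. Since $P$ is unknown, Lemma 1 must be applied to an estimate. We use the *Laplace estimator* $\hat P$, the posterior mean under the uniform (Lebesgue) prior on $\mathcal P$.

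*Lemma 4:* In every convex model of dimension $k$, the Laplace estimator based on $m$ measurements from $P$ satisfies

$$E\,\chi^2(P\|\hat P)\le\frac k{m+1}.$$

For an alphabet this is the classical bound for the add-one rule. For mixtures it sharpens the $O(k/m)$ bound on the expected Kullback-Leibler risk in [14]. The proof is an infinitesimal form of the volume argument of [22].

*Proof:* Parametrize $\mathcal P$ affinely by a convex body $\Theta\subset\mathbb R^k$, with $\mu$-densities $p_\theta$ and true parameter $\theta^*$. For $y_0,\dots,y_m$, let $\ell(\theta)=\prod_ip_\theta(y_i)$. By convexity of $\Theta$,

$$\int_\Theta\ell((1-t)\theta+t\theta^*)\,d\theta\le(1-t)^{-k}\int_\Theta\ell(\theta)\,d\theta,\qquad0\le t<1.$$

Both sides agree at $t=0$. Comparing derivatives there gives

$$\sum_{i=0}^mp_{\theta^*}(y_i)\,\frac{\int\prod_{j\ne i}p_\theta(y_j)\,d\theta}{\int\ell(\theta)\,d\theta}\le m+1+k.$$

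The fraction is the reciprocal of the Laplace density at $y_i$, computed from the other $m$ points. For i.i.d. points from $P$, each term thus has mean $1+E\chi^2(P\|\hat P)$. ∎

**The rule.** Let $\Delta$ solve $\mathcal F^2(\Delta)=C_\beta\log(1/\alpha)$. If there is no solution in $(0,2]$, always accept. Otherwise let $h=C'_\beta\max\{1,\kappa/(b\Delta)\}$, where $C'_\beta$ is a large constant. Split each of the three sequences into thirds. In the first two steps, the test measurements are pooled with those of $Q$.

1. Among the first thirds, take the larger of the two pools and compute its Laplace estimator. Apply Lemma 1 to it, with $\tau=\lambda+\Delta$.
2. Among the second thirds, take $N\asymp b$ measurements from each pool. Let $\tilde p$ and $\tilde q$ be the respective averages of $K(x,\cdot)$ over these measurements $x$, and set
$$g=\frac{\tilde q-\tilde p}{\sqrt{h^2+\tilde p^2+\tilde q^2}}.$$
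3. Among the last thirds, pair $a'=\lfloor a/3\rfloor$ test measurements $Y_i$ with measurements $X_i$ from $P$. Let $Z_i=g(Y_i)-g(X_i)$, and reject if
$$\sum_iZ_i>\Big(2\log(1/\alpha)\sum_iZ_i^2\Big)^{1/2}.\tag{9}$$

## VI. THE BLOCKLENGTH-DIMENSION TRADEOFF

### A. Known Null

By Theorem 1, both error probabilities can be made at most $e^{-\ell}$, for $\ell\ge2$, with a test length of order

$$\frac\ell\delta+\min\Big\{\frac{\sqrt{k\ell}}\delta,\ \frac{k\ell}{n_X\delta^2}\Big\}.$$

This length is necessary under the conditions of Theorem 1(ii). The first term is the length needed by the LRT, and the second is the cost of universality. Training begins to reduce this cost at $n_X\asymp\sqrt{k\ell}/\delta$. At $n_X\asymp k/\delta$ the test matches the LRT up to a constant factor, for every $\ell$.

### B. Unknown Null

Taking $n_1=0$ and $n_0=n$ in Theorem 2 gives the two-sample problem. At constant error, the sufficient lengths have order

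$$\frac{k^{2/3}}{\varepsilon^{4/3}}+\frac{k^{1/2}}{\varepsilon^2}\quad\text{for }{\rm TV}\ge\varepsilon,\qquad\min\Big\{\frac{k^{2/3}}{\varepsilon^{8/3}},\frac{k^{3/4}}{\varepsilon^2}\Big\}\quad\text{for }H\ge\varepsilon.$$

These are the alphabet bounds of [8] and [9], now valid for every convex model. For $n_0\ge n_1$ and ${\rm TV}\ge\varepsilon$, the condition of Theorem 2 at constant error becomes

$$n\gtrsim\varepsilon^{-2},\qquad n_0\gtrsim\sqrt\kappa\,\varepsilon^{-2},\qquad n(n+n_1)\gtrsim\kappa\,\varepsilon^{-4},$$

which is the region of [12].

### C. Discussion

Our results determine the exponents only up to constant factors, whereas (1) is asymptotically exact. The rule of Theorem 1 comes from a minimax argument, and we do not claim that it is efficiently computable. The rule of Theorem 2 is explicit, and applies also to a known null by sampling from it. However, we have proved its optimality only for a fixed missed-detection probability. We leave open whether (8) also governs the missed-detection exponent when both hypotheses are unknown.

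## APPENDIX A
## PROOFS FOR SECTION IV

### A. Proof of Lemma 2

Apply Lemma 1 to $P$ with $\tau=\delta$. Then $p\le1$ and $L=(k+1)/\delta$. Let $\mathcal Q$ be the set of $Q\in\mathcal P$ with $\delta\le H^2(P,Q)\le2\delta$. In this proof the implied constants do not depend on $C_0$, which is taken large. Note that $h\ge C_0$ and $N\ge1/A\ge C_0$.

**Step 1: Reduction to perturbed data.** A *scenario* is a pair $(Q,R)$, where $Q\in\mathcal Q$ and $R$ is an exchangeable law on $\mathcal Y^N$ with $D(R\|Q^N)\le NA$. We will prove the following.

*Claim:* For every finitely supported prior on scenarios, some learner applied to data from $R$ has $E\,u(\hat g;Q)\ge A$.

To see that this suffices, view learners as elements of $L^\infty(\nu^{N+1})$ with values in $[1/2,2]$. Those that are symmetric in the data form a convex, weakly compact subset of $L^2(\nu^{N+1})$. The payoff $E_Ru(\hat g;Q)$ is concave and norm-continuous, hence weakly upper semicontinuous. By concavity and exchangeability, symmetrizing a learner does not decrease it.

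The minimax theorem thus gives one symmetric learner with $E_Ru(\hat g;Q)\ge A$ in all scenarios. Suppose that the symmetric event $\{u(\hat g;Q)<A\}$ had $Q^N$-probability at least $e^{-NA}$. Conditioning $Q^N$ on it would give a scenario with payoff less than $A$, a contradiction.

We now fix a prior and suppose that the claim fails for it.

**Step 2: Half of the prior is degenerate.** Let $\theta$ be the random scenario, and $X^t$ the first $t$ measurements. For $t<N$, let $q_t$ be the density of $X_N$ given $(\theta,X^t)$, and $r_t$ its density given $X^t$ alone. Both are martingales in $t$. By exchangeability, they are also the conditional densities of $X_{t+1}$. Define

$$d_t=E\,D(q_t\|q),\qquad e_t=E\,H^2(r_t,p).$$

The martingale property gives

$$d_{t+1}-d_t=E\,D(q_{t+1}\|q_t),\qquad e_{t+1}-e_t=E\int_{r_t>0}\sqrt{\frac p{r_t}}\,\big(\sqrt{r_{t+1}}-\sqrt{r_t}\big)^2.\tag{10}$$

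In particular, both sequences are nondecreasing.

Let $T=\lfloor N/2\rfloor$. The chain rule gives $\sum_{t<N}d_t\le NA$, so $d_T\le2A$. Let $\bar q=E[q\mid X^T]$. Since $u$ is affine in $Q$ and the claim fails, (6) gives $EH^2(\bar q,p)\le4A$. By convexity, $EH^2(r_T,\bar q)\le d_T$. Hence $e_T\le12A$, and we can fix $t<T$ with

$$d_t+e_t\lesssim A,\qquad(d_{t+1}-d_t)+(e_{t+1}-e_t)\lesssim A/N.\tag{11}$$

Let $B=\{r_t\le4p\}$, a set determined by $X^t$. Consider the following measures, restricted to $B\times B$:

$$\Pi=\text{the law of }(X_{t+1},X_{t+2})\text{ given }X^t,\qquad\Pi'=E[q_t\otimes q_t\mid X^t],\qquad\Pi''=r_t\otimes r_t.$$

By convexity and (10), $EH^2(\Pi,\Pi')\le d_{t+1}-d_t$. Since $\sqrt{p/r_t}\ge1/2$ on $B$, we also have $EH^2(\Pi,\Pi'')\le2(e_{t+1}-e_t)$. Thus $EH^2(\Pi',\Pi'')\lesssim A/N$.

We now integrate the kernel against $\Pi'-\Pi''$. The identity $x-y=(\sqrt x-\sqrt y)^2+2\sqrt y(\sqrt x-\sqrt y)$ gives

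$$\int K\,d(\Pi'-\Pi'')\le L\,H^2(\Pi',\Pi'')+2H(\Pi',\Pi'')\Big(\int K^2d\Pi''\Big)^{1/2}.$$

The left side equals $E[\|K((q_t-r_t)1_B)\|^2\mid X^t]$, because $r_t=E[q_t\mid X^t]$. On $B$ we have $r_t\le4$, so $\int K^2d\Pi''\le16(k+1)$ by (5). Using (7),

$$E\|K((q_t-r_t)1_B)\|^2\lesssim\frac{LA}N+\sqrt{\frac{kA}N}\lesssim\frac\delta{\sqrt{C_0}}.$$

On $B$ we have $(r_t-p)^2\le9(\sqrt{r_t}-\sqrt p)^2$. On $B^c$ we have $p^2\le r_t\le4(\sqrt{r_t}-\sqrt p)^2$. By (11), it follows that

$$E\|r_t1_B-p\|^2\lesssim A,\qquad E\,Q(B^c)\le2E\int_{B^c}r_t+2d_t\lesssim A.$$

Also, $D(q_t1_B\|q)\le D(q_t\|q)+Q(B^c)$.

Call $Q\in\mathcal Q$ *degenerate* if there is a function $q'\ge0$ with

$$D(q'\|q)\le C_1A,\qquad\|K(q'-p)\|^2\le C_1\delta/\sqrt{C_0}.\tag{12}$$

Apply Markov's inequality to the bounds above, with $q'=q_t1_B$. For a large absolute constant $C_1$, the alternative is degenerate with prior probability at least $1/2$.

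**Step 3: Degenerate alternatives have small entropy.** For $Q\in\mathcal Q$, put $f=q-p\in V$ and

$$\omega_z=\int|f|\min\{|f|/z,1\},\qquad z\ge1.$$

Then $\omega_1/z\le\omega_z\le\omega_1$, and

$$\delta/4\le\omega_1\le12\delta.\tag{13}$$

The upper bound follows from (3) and $p+q\le2+|f|$. For the lower bound, $f^2/(p+q)$ is at most $2|f|\min\{|f|,1\}$ where $p\ge1/2$. The remaining set has $\nu$-measure at most $2\delta$, and there $f^2/(p+q)\le|f|\le|f|\min\{|f|,1\}+1/4$. Hence $\delta\le2\omega_1+\delta/2$.

Let $G$ be a standard Gaussian element of $V$. Then $G(y)$ is normal with variance $K(y,y)\le L$.

*A coarse cover.* Let $r\ge h\sqrt\delta$. Fix one of the functions $f$, say $f_0$, and consider those within distance $2r$ of it. By (13), each $f-f_0$ is the sum of a function of $L^2$ norm $O(\sqrt\delta)$ and a function of $L^1$ norm $O(\delta)$.

Let $\ell=\log(r^2/\delta)$ and $G'=G\,1\{|G|>2\sqrt{L\ell}\}$. By (5), $E\|G'\|^2\lesssim ke^{-\ell}$. Splitting $G$ into $G'$ and the remainder,

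$$\langle G,f-f_0\rangle\lesssim\sqrt\delta\,\|G\|+\delta\sqrt{L\ell}+r\|G'\|.$$

The Gaussian width is therefore $O(\sqrt{k\delta\ell})$. By Sudakov's inequality, the set is covered by $\exp(O(k\delta\ell/r^2))$ balls of radius $r$.

The set of all $f$ is bounded, so we can iterate over $r=2^jh\sqrt\delta$, down to $j=0$. This divides $\mathcal Q$ into

$$\exp\big(O(kh^{-2}\log h)\big)\tag{14}$$

cells. Each cell has a center $Q_0\in\mathcal Q$, and $\|q-q_0\|\le h\sqrt\delta$ throughout the cell.

*A sparse representation.* For each degenerate $Q$, fix $q'$ as in (12). Let $\Omega=\{q+q'>\sqrt h\}$ and $s=(q-q')1_\Omega$. By (3),

$$\int\frac{(q-q')^2}{q+q'}\lesssim A,\tag{15}$$

so $\|(q-q')1_{\Omega^c}\|^2\lesssim\sqrt h\,A=\delta/\sqrt h$. Since $f=Kf=K(q'-p)+K(q-q')$, we obtain

$$\|f-Ks\|^2\lesssim\delta/\sqrt{C_0}.\tag{16}$$

On $\Omega\cap\{q'\le4q\}$ we have $q>\sqrt h/5$ and $f\ge q/2$, so the integral of $q+q'$ there is $O(\omega_{\sqrt h})$. Its integral on $\{q'>4q\}$ is $O(A)$, by (15). Moreover $A\lesssim\omega_{\sqrt h}$, by (13). Cauchy-Schwarz and (15) now give

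$$\|s\|_1+A\lesssim\sqrt{A\,\omega_{\sqrt h}}.\tag{17}$$

*A fine cover.* We bound the width of the set of functions $Ks$ within one cell. Put

$$U=\big(|G|/\sqrt L-4\sqrt{\log h}\big)_+,\qquad\Gamma=e^U-1.$$

Where $U>0$ we have $\Gamma+\Gamma^2\le(G^2/L)e^{2|G|/\sqrt L}$. The normal tail bound then gives

$$E[\Gamma(y)+\Gamma(y)^2]\lesssim h^{-4}K(y,y)/L.$$

Young's inequality gives $\int Uq'\le D(q'\|q)+\int\Gamma q$, and clearly $Uq\le\Gamma q$. As $|s|\le q+q'$,

$$\frac{\langle G,Ks\rangle}{\sqrt L}=\frac{\int Gs}{\sqrt L}\le4\sqrt{\log h}\,\|s\|_1+C_1A+2\int\Gamma q_0+2h\sqrt\delta\,\|\Gamma\|.$$

The last two terms do not depend on the member of the cell, and both have mean $O(A)$. Indeed, $E\|\Gamma\|^2\lesssim h^{-4}\delta$ by (5). Also $q_0\le2+f_01\{f_0>1\}$, so $\int K(y,y)q_0/L\lesssim\delta$ by (5) and (13).

By (17), the functions $Ks$ of the degenerate members of a cell with $\omega_{\sqrt h}\le\bar\omega$ thus have squared width

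$$O(LA\,\bar\omega\log h).\tag{18}$$

Divide the degenerate alternatives into two classes, with the following parameters:

| Class | $z$ | $v$ | $\bar\omega$ |
|---|---|---|---|
| $\omega_{\sqrt h}\le\delta h^{-1/8}$ | $1$ | $\delta/4$ | $\delta h^{-1/8}$ |
| $\omega_{\sqrt h}>\delta h^{-1/8}$ | $\sqrt h$ | $\delta h^{-1/8}$ | $12\delta$ |

In both classes,

$$\omega_z\ge v,\qquad zv\ge\delta/4,\qquad\frac{\bar\omega}{zv}\lesssim\Big(\frac v\delta\Big)^2h^{-1/8}.$$

Fix a class with prior probability at least $1/4$. In each cell, cover its functions $Ks$ by balls of squared radius $zv/128$. By (16), we obtain a finite set $\mathcal N\subset V$ such that every member of the class has some $f'\in\mathcal N$ with

$$\|f-f'\|^2\le zv/32.\tag{19}$$

We bound its size by (14), (18) and Sudakov's inequality. Since $LA=(k+1)/h\lesssim N\delta$ and $1\le NA=N\delta/h$,

$$1+\log|\mathcal N|+NA\lesssim N\,\frac{v^2}\delta\,h^{-1/8}\log h.\tag{20}$$

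We keep in $\mathcal N$ only points that satisfy (19) for some member of the class.

**Step 4: Learning the class.** Let $f,f'$ satisfy (19), and put $\zeta=f'-f$. Let $\psi$ and $\psi^*$ be the truncations of $f'/z$ and $f/z$ to $[-1,1]$. Then $\int f\psi^*=\omega_z$.

Where $|f|\le2z$, we have $|f||\psi-\psi^*|\le|f||\zeta|/z$, and the integral of $f^2$ over this set is at most $2z\omega_z$. Where $|f|>2z$, the truncations differ only if $|\zeta|\ge|f|/2$, so $|f||\psi-\psi^*|\le4\zeta^2/z$. Hence

$$\int|f||\psi-\psi^*|\le\frac{\sqrt{2z\omega_z}\,\|\zeta\|+4\|\zeta\|^2}z\le\frac{\omega_z}2.$$

Furthermore, $\int\psi^2\le2\int(\psi^*)^2+2\|\zeta\|^2/z^2\lesssim\omega_z$. Thus $\int\psi^2q\le\int\psi^2+\int|\psi f|\lesssim\omega_z$.

Take $g=1+c_1\psi$, with a small absolute constant $c_1\le1/2$. Then, for an absolute $c_2>0$,

$$u(g;Q)\ge c_1\int f\psi-2c_1^2\int\psi^2q\ge c_2v.$$

Let $\mathcal G$ consist of these functions $g$, one for each $f'\in\mathcal N$, together with the constant $1$. The constant has advantage zero, so $E\max_{g\in\mathcal G}u(g;Q)\ge c_2v/4$.

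Let $\hat g$ maximize the empirical advantage $\hat u(g)=2-\int g\,dP-N^{-1}\sum_i1/g(X_i)$ over $\mathcal G$. For every $g\in\mathcal G$ and every $Q\in\mathcal Q$,

$${\rm Var}_Q(1/g)\lesssim\int\psi^2dQ\le2\int\psi^2dP+2H^2(P,Q)\lesssim\delta.$$

As $1/g$ is bounded, $\log E_{Q^N}e^{\pm\gamma N(\hat u(g)-u(g;Q))}\lesssim N\gamma^2\delta$ for $0<\gamma\le1$. Take $\gamma=(v/\delta)h^{-1/16}$. In every scenario, the Donsker-Varadhan inequality and (20) give

$$E_R\max_{g\in\mathcal G}|\hat u(g)-u(g;Q)|\lesssim\frac{NA+\log(2|\mathcal G|)}{N\gamma}+\gamma\delta\lesssim v\,h^{-1/16}\log h.$$

For large $C_0$ it follows that $Eu(\hat g;Q)\ge c_2v/8$. This exceeds $A=\delta/h$, because $v\ge\delta h^{-1/8}/4$. We assumed that no learner reaches $A$, so the claim is proved. ∎

### B. Proof of Lemma 3

Let $\varphi_1,\dots,\varphi_J$, with $J=k$, be an orthonormal basis in $L^2(P)$ of the span of the functions $dQ/dP-1$. For $\sigma$ drawn from the uniform prior $\pi$ on $\{\pm1\}^J$, let

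$$dQ_\sigma=(1+f_\sigma)\,dP,\qquad f_\sigma=\sqrt{\gamma/J}\sum_j\sigma_j\varphi_j,\qquad\gamma=5\delta.$$

Since $P$ is interior, for small $\delta$ we have $Q_\sigma\in\mathcal P$ and $|f_\sigma|\le1/2$. Then $H^2(P,Q_\sigma)\ge\gamma/5=\delta$. For the uniform distribution on an alphabet, take instead $J=\lfloor(k+1)/2\rfloor$ disjoint pairs of letters, with $\varphi_j=\pm\sqrt{(k+1)/2}$ on the $j$-th pair. Then $\delta\le1/30$ suffices.

Order the measurements with the training sequence first. Let $\pi_t$ be the posterior after $t$ of them, computed as if $\mathcal H_1$ holds. Let $\bar f_t$ be the mean of $f_\sigma$ under $\pi_t$. Both divergences between $P$ and $(1+\bar f_t)P$ are at most $\int\bar f_t^2dP$. By Pinsker's inequality in each coordinate,

$$\int\bar f_t^2dP=\frac\gamma J\sum_j(E_{\pi_t}\sigma_j)^2\le\gamma\min\Big\{1,\frac{2D(\pi_t\|\pi)}J\Big\}.$$

By the chain rule over the $n$ test measurements, it remains to show that $I:=E\,D(\pi_t\|\pi)\le4t\gamma$ under either $M_i$.

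Draw the first $t$ measurements $Z_1,\dots,Z_t$ from $M_i$, and then $\sigma$ from $\pi_t$. Let $\ell=\sum_j\log(1+f_\sigma(Z_j))$. Each $Z_j$ has marginal law $P$, so Jensen's inequality gives

$$I=E\ell-E\log\int e^\ell d\pi\le E\ell+t\gamma.$$

By convexity, the divergence of the law of $Z^t$ from $P^t$ is at most $t\gamma$. The Donsker-Varadhan inequality, relative to $\pi\otimes P^t$, then gives $2E\ell\le I+t\gamma+t\log(1+\gamma)$. Together these bounds yield $I\le4t\gamma$. ∎

## APPENDIX B
## PROOFS FOR SECTION V

### A. Proof of Theorem 2(i)

Under $\mathcal H_0$ and given $g$, the $Z_i$ are independent and symmetric. Conditioning on their absolute values, Hoeffding's inequality bounds the probability of (9) by $\alpha$.

Now assume $\mathcal H_1$ and $\Delta(P,Q)\ge\Delta$. Below, implied constants may depend on $\beta$, but not on $C'_\beta$ or $C_\beta$. We take $C'_\beta$ large, and then $C_\beta$ large. We discard five events, each of probability at most $\beta/5$.

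*The reference measure.* The argument is symmetric in $P$ and $Q$, so suppose that the first step used the pool of $P$. Its size is of order $S$. By Lemma 4, outside a first event, $\chi:=\chi^2(P\|\hat P)\lesssim k/S$. We condition on the first step. Since $\nu\ge\hat P$,

$$\|(p-2)_+\|^2\le\chi,\qquad L\chi\lesssim\kappa,\qquad L\lesssim\kappa/\Delta.\tag{21}$$

The measure $(\hat P-2P)_+$ has mass at most $\min\{1,\chi\}$. Hence $\nu\le2P+\eta$, for a measure $\eta$ of mass $O(\lambda+\Delta)$.

Put

$$f=q-p,\qquad m=p+q,\qquad R=\sqrt{h^2+p^2+q^2},\qquad A=\int f^2/R.$$

As $R\le h(1+m)$, we have

$$3hA\ge\int\frac{(dQ-dP)^2}{dP+dQ+d\eta}\ge\max\Big\{\frac{4\,{\rm TV}^2}{2+\eta(\mathcal Y)},\ \frac{H^4}{H^2+\eta(\mathcal Y)}\Big\}\gtrsim\Delta.\tag{22}$$

The middle step is Cauchy-Schwarz with the test functions ${\rm sign}(f)$ and $f/m$, together with (3). The last step uses $\Delta\le\Delta(P,Q)\le H^2$. Consequently,

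$$\min\{N,a'\}A\gtrsim\frac{a\Delta}h=\frac{C_\beta}{C'_\beta}\log(1/\alpha).\tag{23}$$

*The estimation noise.* Let $\xi=(\tilde p-p,\tilde q-q)$. It has mean zero, since $p,q\in V$. We first bound the large values of $m$.

Let $v=(m-4)_+\le2(p-2)_++|f|$. Where $|f|\le2(p-2)_+$, we have $v^2\le16(p-2)_+^2$. Elsewhere $v\le2|f|$ and $R\lesssim h+|f|$, so $v\min\{v,h\}\lesssim hf^2/R$. For $h\ge8$, (21) and (22) give

$$L\Big(\|\min\{v,h\}\|^2+h\int(m-h)_+\Big)\lesssim L\int v\min\{v,h\}\lesssim L(\chi+hA)\lesssim\frac{\kappa hA}\Delta.\tag{24}$$

Define $\mathsf B(w,w')=\iint K(x,y)^2w(x)w'(y)$. This form is positive semidefinite, and monotone on nonnegative functions. By (5), $\mathsf B(1,1)=k+1$ and $\mathsf B(w,w)\le L\|w\|^2$, while $\mathsf B(w,1)\le L\int w$ for $w\ge0$.

Write $m=\min\{m,h\}+(m-h)_+$, and note that $\min\{m,h\}\le4+\min\{v,h\}$. Then (22) and (24) give $\mathsf B(m,\min\{m,h\})\lesssim\kappa hA/\Delta$.

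Let $W=\int|\xi|^2m/R^2$. We have $E|\xi(y)|^2\le N^{-1}\int K(\cdot,y)^2m$ and $m/R^2\lesssim\min\{m,h\}/h^2$. Therefore

$$EW\lesssim\frac{\mathsf B(m,\min\{m,h\})}{Nh^2}\lesssim\frac{\kappa A}{Nh\Delta}\lesssim\frac A{C'_\beta}.\tag{25}$$

*The learned function.* Let $F(x,y)=(y-x)/\sqrt{h^2+x^2+y^2}$, so that $g=F((p,q)+\xi)$. Then

$$|g-F(p,q)|\lesssim|\xi|/R,\qquad|g-F(p,q)-\nabla F(p,q)\cdot\xi|\lesssim|\xi|^2/R^2.$$

For $|\xi|\le R/2$ this is Taylor's theorem. For larger $\xi$ it follows from $|F|\le\sqrt2$ and $|\nabla F(p,q)|\lesssim1/R$. With $w=f\,\nabla F(p,q)$, and using $|f|\le m$, we get

$$\int fg\ge A-|\langle w,\xi\rangle|-O(W),\qquad\int g^2m\lesssim A+W.$$

Here $\|w\|^2\lesssim A/h$ and $|Kw|^2\le L\|w\|^2$. By (24),

$$E\langle w,\xi\rangle^2\le\frac1N\int|Kw|^2m\le\frac{\|w\|^2}N\Big(h+L\int(m-h)_+\Big)\lesssim\frac AN+\frac{A^2}{C'_\beta}.$$

By this bound, (23) and (25), outside two more events we have $\int fg\ge A/2$ and $\int g^2m\lesssim A$.

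Given such a $g$, the $Z_i$ are i.i.d., with mean at least $A/2$ and second moment $O(A)$. By Chebyshev's and Markov's inequalities, outside two last events, $\sum Z_i\ge a'A/4$ and $\sum Z_i^2\lesssim a'A$. By (23), inequality (9) then holds when $C_\beta$ is large. ∎

### B. Proof of Theorem 2(ii)

We use the construction with heavy and light letters of [8], [11], [12].

*The prior.* Take $J=\lfloor k/2\rfloor$ pairs of letters, and one more letter of weight $1$. Independently, each pair is *heavy* with probability $\pi\le1/2$ and has weight $w$. Otherwise it is *light*, and has weight $zw$ with $z\le1$. The *base* measure splits every pair equally. The *tilted* measure splits each light pair in proportions $(1\pm\sigma s)/2$, with an independent random sign $\sigma$.

Our parameters will satisfy $Jw(\pi+z)\le2$. For large $k$, with probability at least $0.8$ the total weight is at most $30$ and at least $J/4$ pairs are light. The two normalized measures then satisfy

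$${\rm TV}\gtrsim Jzws,\qquad H^2\gtrsim Jzws^2.\tag{26}$$

We assign the measures as follows.

- If $n+n_1\le n_0$, then $P$ is base and $Q$ is tilted.
- If $n\le n_0<n+n_1$, then $P$ is tilted and $Q$ is base.
- If $n>n_0$, then $Q$ is base, while $P$ is base under $\mathcal H_0$ and tilted under $\mathcal H_1$.

In each case, the sets of tilted sequences under the two hypotheses are nested. Their total lengths $u\le v$ satisfy $v-u=a$ and $v\le2b$.

*Poissonization.* Replace each sequence by a Poisson process, whose intensity is $100$ times its length times the unnormalized measure. Run the given rule if all three processes supply enough measurements, and accept otherwise. The false-alarm probability remains at most $\alpha$. If (26) gives the required separation, the average missed-detection probability is at most $1/2$. Thus

$$\log(1/\alpha)\le2D(M_1\|M_0)+\log4,$$

where $M_0,M_1$ are the two laws of the counts.

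*The divergence.* The pairs are independent. For one pair, let $R_0$ be the law of its counts given that it is heavy. Let $\ell_u,\ell_v$ be the densities, with respect to $R_0$, of the two laws given that it is light. Two Poisson likelihood ratios with relative intensities $g,g'$ have inner product $\exp\int(g-1)(g'-1)$, the integral being against the reference intensity. Averaging over the signs, with $\gamma=100wz^2s^2$,

$$\|\ell_v-\ell_u\|_{L^2(R_0)}^2=e^{100wS(1-z)^2}\big(\cosh(\gamma v)-\cosh(\gamma u)\big).$$

Under both hypotheses, the law of the pair dominates $\pi R_0$. Bounding divergence by $\chi^2$, we obtain

$$D(M_1\|M_0)\lesssim J\gamma^2ab/\pi,\qquad\text{provided that }wS(1-z)^2\le1\text{ and }\gamma b\lesssim1.\tag{27}$$

It remains to choose the parameters. Let $C_2$ be a large absolute constant.

*First choice.* Take $\pi=\frac12\min\{1,S/k\}$, $w=1/S$, $s=1$ and $z=C_2xS/J$. Here $x=\varepsilon$ for total variation, and $x=\varepsilon^2$ for Hellinger distance. We use this choice when $S<k$, and for Hellinger distance also when $\varepsilon^2\le\lambda/(3C_2)$.

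In these cases $z\le1$ for small $c$, and (26) gives the separation. Moreover, $\Delta\asymp x^2/\lambda$ and $b\Delta\lesssim\kappa$. By (27),

$$D(M_1\|M_0)\lesssim\frac{ab\,x^4S^2}{\pi k^3}\asymp\frac{ab\Delta^2}\kappa\asymp\mathcal F^2(\Delta).$$

*Second choice.* In the remaining cases $S\ge k$, so $\kappa\asymp k$, and $\Delta\asymp\varepsilon^2$. Take $\pi=1/2$, $w=1/J$, $z=1$ and $s=C_2\varepsilon\le1/2$. Again (26) gives the separation.

If $b\varepsilon^2\le k$, then (27) gives $D(M_1\|M_0)\lesssim ab\varepsilon^4/k$. Otherwise, condition on the draw from the prior. The hypotheses then differ in one sequence of length $a$, whose intensities differ by factors $1\pm s$. By convexity, $D(M_1\|M_0)\lesssim a\varepsilon^2$. In both cases the divergence is $O(\mathcal F^2(\Delta))$. ∎
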